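\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\nF}[1]{\left\|#1\right\|_{\bar F}}
\newcommand{\nop}[1]{\left\|#1\right\|_{\mathrm{op}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}

\title{Certifying quantum Hamiltonians with arbitrary tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the forward evolution time needed to decide whether an unknown Hamiltonian is $\eps_1$-close to or $\eps_2$-far from a target in normalized Frobenius norm. Writing $\gamma=\eps_2-\eps_1$, we prove the following.

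\textbf{Certification of local Hamiltonians.} For $k$-local Hamiltonians and any thresholds, time $O(8^{k/2}\log(2\eps_2/\gamma)/\gamma)$ suffices. For constant $k$, this is within one logarithm of the Heisenberg limit $\Omega(1/\gamma)$. Earlier algorithms with cost independent of the system size needed either a large ratio $\eps_2/\eps_1$ or time $\widetilde O(1/\gamma^2)$.

\textbf{Certification of arbitrary Hamiltonians.} For Hamiltonians of operator norm at most $1$ on sufficiently many qubits, and $\eps_2\le 1/12$, the optimal time is $\Theta(\log(2\eps_2/\gamma)/(\eps_2\gamma))$. The same holds for tolerant locality testing. This improves both the best upper bound and the best lower bound, and shows that the logarithm is necessary.

\textbf{Dependence on the locality.} Certifying $k$-local Hamiltonians requires time $\Omega(3^{k/2}/(k\eps_2))$, even when $\eps_1=0$.
\end{abstract}

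\section{Introduction}

A quantum device never implements its target Hamiltonian exactly. A useful certification test should therefore accept every device that meets a specification $\eps_1$, and reject every device that exceeds a slightly larger value $\eps_2$. Gao, Ji, Wang, Yu and Zhao \cite{GJW} showed that this takes total evolution time $\Theta(1/(\eps_2-\eps_1))$ if the unknown dynamics can be controlled and run backwards.

In most experiments, time only runs forward. In that model, Bluhm, Caro, Escudero Guti\'errez, Oufkir and Rouz\'e \cite{BCEOR} certified Ising (that is, $2$-local) Hamiltonians in time $\widetilde O(1/\eps_2)$, provided that $\eps_2\ge12\eps_1$. Later work extended this to every constant locality \cite{LS,BCE,ShT}, still with widely separated thresholds. Lee and Shin \cite{LS} asked about arbitrary thresholds and suggested that the answer for constant locality is $\Theta(1/(\eps_2-\eps_1))$.

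We prove this up to a logarithm. We also determine, up to constant factors, the cost of the problem without any locality assumption.

\subsection{Results and Technical Overview}

Throughout, $H$ and $H_0$ are traceless $n$-qubit Hamiltonians of operator norm at most $\Lambda$. The target $H_0$ is known, and $H$ is available through $e^{-itH}$ for $t\ge0$. We write $\Delta=H-H_0$ and $\nF{\Delta}=\sqrt{\Tr[\Delta^2]/2^n}$. The task is to tell $\nF\Delta\le\eps_1$ from $\nF\Delta\ge\eps_2$, and $\gamma=\eps_2-\eps_1$ is the gap.

\subsubsection{Certifying local Hamiltonians}

Our first result is stated formally in Theorem~\ref{thm:local}.

\begin{result}\label{res:local}
If $H$ and $H_0$ are $k$-local, then for all $0\le\eps_1<\eps_2$ certification can be done with high probability in total evolution time
\[
O\left(\frac{8^{k/2}}{\gamma}\,\log\frac{2\eps_2}{\gamma}\right),
\]
independently of $n$ and $\Lambda$.
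\end{result}

Time $\Omega(1/\gamma)$ is already needed to distinguish $\eps_1X$ from $\eps_2X$. So for constant $k$, Result~\ref{res:local} is optimal up to the logarithm, and it is optimal up to a constant for every fixed ratio $\eps_2/\eps_1>1$. The previous Heisenberg-limited testers require this ratio to be at least $12$ (for $k=2$) \cite{BCEOR}, $8\cdot3^k$ \cite{BCE}, or $12^k$ \cite{ShT}. To our knowledge, the best $n$-independent bound for arbitrary thresholds was $\widetilde O(\Lambda/\gamma^2)$, due to Kale and Kallaugher \cite{KK}.

Testers based on Bell sampling estimate a probability, which leads to a quadratic dependence on $1/\gamma$. We instead read $\nF\Delta^2$ off an eigenvalue. Let $\Delta$ act on one half of a maximally entangled state $\ket\Phi$, and add the known term $u^{-1}\ket\Phi\bra\Phi$. For small $u$, the resulting Hamiltonian has an eigenvector close to $\ket\Phi$, with eigenvalue
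\[
\frac1u+E(u),\qquad E(u)=\nF\Delta^2\,u+O(u^2).
\]
Phase estimation measures $E(u)$ at the Heisenberg limit using forward evolution alone. Since $E$ is analytic, logarithmically many values of $u$ determine $E'(0)$ to the required accuracy. The admissible size of $u$ is set by $1/\nop\Delta$. To remove this dependence, we confine the dynamics to the Bell states of weight at most $k$. By the Bonami Lemma, $\Delta$ has norm $O(8^{k/2}\nF\Delta)$ on that subspace.

The closest earlier technique is the eigenphase engineering of Shin and Tong \cite{ShT}, which also isolates an eigenvalue by a known control and combines phase estimation with extrapolation. They extract the first-order response, which is linear in $H$. We use the second-order response, which gives the whole squared distance at once. Strong known fields are also used for learning in \cite{BZMT}, and the rank-one driving term goes back to \cite{FG}. The confinement is a form of Hamiltonian reshaping \cite{HTFS}, related to the postselection of \cite{KL}. The use of the Bonami Lemma for certification, and the search over scales, come from \cite{BCEOR}.

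\subsubsection{Certifying arbitrary Hamiltonians}

Without locality we obtain matching bounds (Theorems~\ref{thm:general} and~\ref{thm:lower}). They also apply to tolerant locality testing, where the distance is measured to the set of $k$-local Hamiltonians.

\begin{result}\label{res:general}
Let $0\le\eps_1<\eps_2\le\Lambda/12$ and let $n$ be large enough. The optimal total evolution time for certification, and for locality testing, is
\[
\Theta\left(\frac{\Lambda}{\eps_2\gamma}\,\log\frac{2\eps_2}{\gamma}\right).
\]
\end{result}

Take $\Lambda=1$. For $\eps_1=0$ we recover the known value $\Theta(1/\eps_2^2)$, whose upper bounds are in \cite{KL,SiT} and whose lower bounds are in \cite{ELZ,ACCGL}. For general thresholds, the best bounds were $\widetilde O(1/\gamma^2)$ and $\Omega(1/(\eps_2\gamma))$ \cite{KK}. For constant $\eps_2$, the true cost is thus $\Theta(\gamma^{-1}\log\gamma^{-1})$. The lack of time reversal costs only a logarithm here, in contrast with the quadratic loss for amplitude estimation \cite{TW}.

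The logarithm reflects a simple fact: the function $\sin(mu)/m$ has derivative $1$ at the origin, but is at most $1/m$ on the real line. We construct two eigenvalue distributions whose Cauchy transforms differ in essentially this way, with $m$ logarithmic in $\eps_2/\gamma$. We then bound the advantage of any forward-only algorithm in terms of these transforms (Lemma~\ref{lem:key}). Random diagonal Hamiltonians are also the hard instances of \cite{ELZ,ACCGL}. Like \cite{ACCGL}, we analyze one diagonal entry at a time, and our Lemma~\ref{lem:dirichlet} plays the role of their kernel bound. Those works compare an ensemble with one fixed Hamiltonian, whereas both of our hypotheses are random.

\subsubsection{Dependence on the locality}

Lee and Shin \cite{LS} also asked how the cost depends on $k$. The bounds of \cite{ELZ,ACCGL}, applied with $n=k$, give $\Omega(2^{k/2}/\eps_2)$. We raise the base of the exponent (Theorem~\ref{thm:klower}).

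\begin{result}\label{res:k}
Certifying $k$-local Hamiltonians requires total evolution time $\Omega(3^{k/2}/(k\eps_2))$ in the worst case over $n$ and $\Lambda$, even when $\eps_1=0$.
\end{result}

\subsection{Discussion and Outlook}

Our results settle the evolution time of tolerant certification and locality testing for bounded Hamiltonians on many qubits, and nearly settle certification for constant locality. Three questions remain open.
\begin{enumerate}
\item Can the logarithm in Result~\ref{res:local} be removed for constant $k$? The instances that force it in Result~\ref{res:general} are not local.
\item What is the right base of the exponential dependence on $k$? We place it between $\sqrt3$ and $\sqrt8$.
\item Our algorithms use $n+1$ ancilla qubits and fast entangling controls. For separated thresholds, one can avoid ancillas \cite{BCEOR} or use long time steps \cite{ShT}. Is this also possible for arbitrary thresholds?
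\end{enumerate}

\section{Preliminaries}

Every $n$-qubit matrix has a Pauli expansion $A=\sum_Pa_PP$. It is $k$-local if $a_P=0$ whenever $P$ has more than $k$ non-identity factors. We write $\norm A_p=(\Tr[|A|^p]/2^n)^{1/p}$, so that $\nF A^2=\norm A_2^2=\sum_P|a_P|^2$. For a set $\cS$ of non-identity Pauli strings, let $A_\cS=\sum_{P\in\cS}a_PP$.

Let $\ket\Phi=2^{-n/2}\sum_x\ket x\ket x$, $\Phi=\ket\Phi\bra\Phi$ and $\ket A=(A\otimes I)\ket\Phi$. Then $\langle A|A'\rangle=\Tr[A^\dagger A']/2^n$, and the vectors $\ket P$ form the Bell basis. We denote by $\Pi_\cS$ the projector onto the span of $\ket\Phi$ and the $\ket P$ with $P\in\cS$.

It is convenient to use the parameters
\[
g=\eps_2^2-\eps_1^2,\qquad \eta=g/\eps_2^2\in(0,1].
\]
They satisfy $g=\Theta(\eps_2\gamma)$ and $\log(2/\eta)=\Theta(\log(2\eps_2/\gamma))$.

\subsection{Access via time evolution operator}

An algorithm knows $H_0$ and $\Lambda$. It makes finitely many queries $e^{-itH}$ with $t\ge0$, and may use ancillas, measurements and arbitrary known unitaries in between. Its \emph{total evolution time} is the sum of the query durations, in the worst case over measurement outcomes. Our algorithms use no controlled queries. Our lower bounds hold even if controlled queries are allowed. We assume $\eps_2\le2\Lambda$, since otherwise the far case is empty.

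\subsection{Useful subroutines}

We use the first-order Trotter bound \cite{CSTWZ}: for Hermitian $M_1,\dots,M_q$,
\begin{equation}\label{eq:trotter}
\Big\|e^{-it\sum_jM_j}-\Big(\prod_je^{-itM_j/s}\Big)^s\Big\|_{\mathrm{op}}\le\frac{t^2}{2s}\Big(\sum_j\nop{M_j}\Big)^2 .
\end{equation}
The next lemma is robust phase estimation \cite{KLY}. We include the short proof.

\begin{lemma}\label{lem:rpe}
Let $\omega\in[-B,B]$ be unknown. Suppose that for each $t>0$ we can sample, at cost $O(t)$, a complex random variable of modulus at most $2$ whose mean is within $1/8$ of $e^{i\omega t}$. Then $\omega$ can be estimated to error $\xi$, with probability $1-\delta$, at cost $O(\log(2/\delta)/\xi)$.
\end{lemma}
\begin{proof}
If $\xi\ge B$, output $0$. Otherwise let $t_l=2^l/B$ for $0\le l\le L=\lceil\log_2(B/\xi)\rceil$. By Hoeffding's inequality, $O(L-l+\log(2/\delta))$ samples give the mean at time $t_l$ to error $1/8$, except with probability $\delta2^{l-L-1}$. This determines $\omega t_l$ modulo $2\pi$ to error $\arcsin(1/4)<0.3$. We have $|\omega t_0|\le1$, and an estimate of $\omega t_l$ with error $0.3$ predicts $\omega t_{l+1}$ with error $0.6$. So the multiples of $2\pi$ are determined one level after another. The final error is at most $0.3/t_L\le\xi$, and the cost is $O(t_L\log(2/\delta))$.
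\end{proof}

We also need a differentiation rule. It is a smoothed version of M.~Riesz's interpolation formula for trigonometric polynomials. The fast decay of its weights is what keeps our overhead to one logarithm.

\begin{lemma}\label{lem:diff}
There is a constant $C_0$ with the following property. For each $m\ge1$, let $x_j=\sin(\pi j/2m)$. There are real weights $A_1,\dots,A_m$ with $|A_j|\le C_0m/j^4$ such that
\[
\Big|f'(0)-\sum_{j=1}^mA_jf(x_j)\Big|\le C_0\,m\,2^{-m}\max_{|z|\le2}|f(z)|
\]
for every odd function $f$ holomorphic on a neighborhood of $\{|z|\le2\}$.
\end{lemma}
\begin{proof}
Fix a smooth, odd, $2\pi$-periodic function $\sigma$ with $\sigma(y)=y$ for $|y|\le\pi/2$. Then $\sigma(y)=\sum_{q\ge1}\sigma_q\sin(qy)$ with $\sigma_q=O(q^{-4})$. Let $h=\pi/2m$. For $1\le l\le m$ we have $h^{-1}\sum_q\sigma_q\sin(lqh)=\sigma(lh)/h=l$. If $p$ is an odd polynomial of degree at most $m$, then $p(\sin y)$ is a combination of the functions $\sin(ly)$ with $l\le m$. Hence
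\[
p'(0)=h^{-1}\sum_{q\ge1}\sigma_q\,p(\sin qh).
\]
Each $\sin qh$ is $0$ or $\pm x_j$, where $j$ is the distance from $q$ to $2m\mathbb Z$. Collecting terms defines the $A_j$. The indices contributing to $A_j$ are $j+2m\ell$ and $2m-j+2m\ell$ for $\ell\ge0$, and both are at least $(\ell+1)j$. So $A_j=O(m/j^4)$.

The rule is therefore exact on the degree-$m$ Taylor polynomial of $f$. By Cauchy's estimates, the remainder is at most $2^{-m}\max_{|z|\le2}|f|$ on $[-1,1]$. Since $\sum_j|A_j|=O(m)$, the claim follows.
\end{proof}

\subsection{Bonami Lemma}

\begin{theorem}[Montanaro and Osborne \cite{MO}]\label{thm:bonami}
If $A$ is Hermitian and $k$-local, then $\norm A_p\le(p-1)^{k/2}\norm A_2$ for all $p\ge2$.
\end{theorem}

\section{Hamiltonian certification via access to time-evolution}

Fix a set $\cS$ of non-identity Pauli strings, and define
\[
K=\Pi_\cS(\Delta\otimes I)\Pi_\cS,\qquad v=\nF{\Delta_\cS}^2 .
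\]
Since $\Delta$ is traceless, $K\ket\Phi=\ket{\Delta_\cS}$. Thus $\bra\Phi K\ket\Phi=0$ and $\norm{K\ket\Phi}^2=v$. We first build a test for $v$ that is given a bound $B\ge\nop K$. Both upper bounds then follow from suitable choices of $\cS$ and $B$.

\subsection{The distance as an energy shift}

The following is standard rank-one perturbation theory (see, for instance, \cite{BGN}), with explicit constants.

\begin{lemma}\label{lem:shift}
Let $\nop K\le B$. There is a function $E$, holomorphic on $|u|<1/(4B)$ and real on the real axis, with $E'(0)=v$ and $|E(u)|\le2v|u|$. Moreover, for all real $t$ and real $u$ with $0<|u|\le1/(16B)$,
\[
\Big|\bra\Phi e^{-it(K+\Phi/u)}\ket\Phi-e^{-it(1/u+E(u))}\Big|\le\frac1{32}.
\]
\end{lemma}
\begin{proof}
Let $\ket b=K\ket\Phi$ and $K'=(I-\Phi)K(I-\Phi)$, and note that $v\le B^2$. For $|u|<1/(4B)$ and $|y|\le B$, the operator $J(u,y)=(I+u(y-K'))^{-1}$ has norm at most $2$. So the map $y\mapsto u\bra bJ(u,y)\ket b$ has modulus at most $2v|u|\le B/2$ on the disc $|y|\le B$. By the resolvent identity, its Lipschitz constant is at most $4v|u|^2\le1/4$.

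Let $E(u)$ be the unique fixed point. The iterates starting from $0$ are holomorphic in $u$, real for real $u$, and converge uniformly. So $E$ is holomorphic and real on the real axis. The fixed-point equation gives $|E(u)|\le2v|u|$ and $E'(0)=v$.

For real $u\ne0$, let $\ket e=uJ(u,E(u))\ket b$. This vector is orthogonal to $\ket\Phi$. It satisfies $\langle b|e\rangle=E(u)$ and $\ket b+K'\ket e=(1/u+E(u))\ket e$. Therefore
\[
(K+\Phi/u)(\ket\Phi+\ket e)=(1/u+E(u))(\ket\Phi+\ket e).
\]
If $|u|\le1/(16B)$, then $\langle e|e\rangle\le4u^2v\le1/64$. So all but $1/64$ of the weight of $\ket\Phi$ lies on this eigenvector, which gives the last claim.
\end{proof}

To turn the eigenvalue into a measurable phase, we run $u$ and $-u$ in superposition. Only the known term depends on the branch.

\begin{lemma}\label{lem:experiment}
Let $\nop K\le B$, $0<u\le1/(16B)$ and $t>0$. With total evolution time $2t$, one can sample a complex random variable of modulus at most $2$ whose mean is within $1/8$ of $e^{it(E(u)-E(-u))}$.
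\end{lemma}
\begin{proof}
Add a control qubit, prepare $\ket+\ket\Phi$, and evolve for time $t$ under
\[
I\otimes K+u^{-1}Z\otimes\Phi .
\]
Measure $X\otimes\Phi$ in one run and $Y\otimes\Phi$ in another, with outcomes $o_X,o_Y\in\{0,\pm1\}$. Then $\E[o_X+io_Y]=\overline{\alpha_+}\alpha_-$, where $\alpha_\pm=\bra\Phi e^{-it(K\pm\Phi/u)}\ket\Phi$. By Lemma~\ref{lem:shift}, the mean of $e^{-2it/u}(o_X+io_Y)$ is within $1/16$ of $e^{it(E(u)-E(-u))}$.

It remains to implement the evolution. We omit identity factors and let $R=2\Pi_\cS-I$. The operator $(\Delta+R\Delta R)/2$ preserves the range of $\Pi_\cS$ and equals $K$ there. So it suffices to evolve under
\[
\tfrac12H+\tfrac12RHR-\tfrac12H_0-\tfrac12RH_0R+u^{-1}Z\otimes\Phi .
\]
By \eqref{eq:trotter}, $s=\lceil64t^2(2\Lambda+1/u)^2\rceil$ Trotter steps do this with error $1/128$. Each step consists of known unitaries and two forward queries of duration $t/(2s)$, so one run has evolution time $t$. The Trotter error moves each of $\E o_X$ and $\E o_Y$ by at most $1/64$. The total error is below $1/8$.
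\end{proof}

\begin{algorithm}[H]
\caption{Certification subroutine}\label{alg:test}
\begin{algorithmic}[1]
\Require A set $\cS$, thresholds $\eps_1<\eps_2$, a bound $B$, and $\delta\in(0,1)$
\State Set $r=1/(16B)$. Let $m\ge1$ be the least integer with $32C_0m2^{-m}\le\eta$.
\For{$j=1,\dots,m$}
\State Using Lemmas~\ref{lem:rpe} and~\ref{lem:experiment}, obtain an estimate $\hat\omega_j$ of $\omega_j=E(rx_j)-E(-rx_j)$ with error $\xi_j=rgj^2/(8C_0m)$ and failure probability $\delta/(2j^2)$.
\EndFor
\State Compute $\hat v=\sum_jA_j\hat\omega_j/(2r)$.
\State \Return ``FAR'' if $\hat v\ge(\eps_1^2+\eps_2^2)/2$, and ``CLOSE'' otherwise.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:test}
Algorithm~\ref{alg:test} has total evolution time $O(B\log(2/\eta)\log(2/\delta)/g)$. If $\nop K\le B$, then with probability at least $1-\delta$ it outputs ``CLOSE'' when $\nF{\Delta_\cS}\le\eps_1$, and ``FAR'' when $\nF{\Delta_\cS}\ge\eps_2$.
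\end{lemma}
\begin{proof}
\textbf{Correctness analysis.} Let $f(z)=(E(rz)-E(-rz))/(2r)$. By Lemma~\ref{lem:shift}, $f$ is odd and holomorphic on $|z|<4$, with $f'(0)=v$ and $|f(z)|\le4v$ for $|z|\le2$. Also $\omega_j=2rf(x_j)$ and $|\omega_j|\le4rv\le B$, so Lemma~\ref{lem:rpe} applies. All $m$ estimates succeed with probability at least $1-\delta$. In that case, Lemma~\ref{lem:diff} gives
\[
|\hat v-v|\le4C_0m2^{-m}v+\sum_{j=1}^m\frac{C_0m}{j^4}\cdot\frac{\xi_j}{2r}\le\frac{\eta v}8+\frac g8 .
\]
Recall that $\eta\eps_2^2=g$. If $v\le\eps_1^2$, then $\hat v\le\eps_1^2+g/4$. If $v\ge\eps_2^2$, then $\hat v\ge(1-\eta/8)v-g/8\ge\eps_2^2-g/4$. The output is correct in both cases.

\textbf{Complexity analysis.} We have $m=O(\log(2/\eta))$, and the total evolution time is
\[
\sum_{j=1}^mO\left(\frac{\log(4j^2/\delta)}{\xi_j}\right)=O\left(\frac{Bm}{g}\right)\sum_{j=1}^m\frac{\log(4j^2/\delta)}{j^2}=O\left(\frac{Bm\log(2/\delta)}{g}\right).\qedhere
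\]
\end{proof}

\subsection{Arbitrary Hamiltonians}

\begin{theorem}\label{thm:general}
For any $0\le\eps_1<\eps_2$, certification and $k$-locality testing can be solved with probability $1-\delta$ in total evolution time
\[
O\left(\frac{\Lambda}{\eps_2\gamma}\,\log\frac{2\eps_2}{\gamma}\,\log\frac2\delta\right).
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:test} with $B=2\Lambda$. For certification, let $\cS$ contain all non-identity strings. For locality testing, let $H_0=0$ and let $\cS$ contain the strings of weight greater than $k$. Then $\nF{\Delta_\cS}$ is the distance from $H$ to the $k$-local Hamiltonians.
\end{proof}

\subsection{Local Hamiltonians}

Now let $\cS$ be the set of non-identity $k$-local strings, and suppose that $\Delta$ is $k$-local. Then $\Delta_\cS=\Delta$, and a much smaller $B$ is available.

\begin{lemma}\label{lem:compress}
In this setting, $\nop K\le2\cdot8^{k/2}\nF\Delta$.
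\end{lemma}
\begin{proof}
The range of $\Pi_\cS$ consists of the vectors $\ket A$ with $A$ being $k$-local. Write $A=A_1+iA_2$ with $A_1,A_2$ Hermitian and $k$-local. Theorem~\ref{thm:bonami} gives
\[
\norm A_3\le2^{k/2}(\norm{A_1}_2+\norm{A_2}_2)\le\sqrt2\cdot2^{k/2}\norm A_2 .
\]
By H\"older's inequality, for $k$-local $A$ and $A'$,
\[
|\bra AK\ket{A'}|=\frac{|\Tr[A^\dagger\Delta A']|}{2^n}\le\norm A_3\norm\Delta_3\norm{A'}_3\le2\cdot8^{k/2}\norm\Delta_2\norm A_2\norm{A'}_2.\qedhere
\]
\end{proof}

This bound involves the unknown $\nF\Delta$, so we first descend through coarser scales.

\begin{algorithm}[H]
\caption{Certification of local Hamiltonians}\label{alg:local}
\begin{algorithmic}[1]
\Require Locality $k$, thresholds $\eps_1<\eps_2$, and $\delta\in(0,1)$
\State Set $s_l=2^l\eps_2$ and $B_l=2\cdot8^{k/2}s_{l+1}$. Let $L\ge0$ be the least integer with $s_{L+1}\ge2\Lambda$.
\For{$l=L,L-1,\dots,1$}
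\State Run Algorithm~\ref{alg:test} with thresholds $s_{l-1},s_l$, bound $B_l$ and failure probability $\delta2^{-l-1}$.
\State If it outputs ``FAR'', \Return ``FAR''.
\EndFor
\State \Return the output of Algorithm~\ref{alg:test} with thresholds $\eps_1,\eps_2$, bound $B_0$ and failure probability $\delta/2$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:local}
Let $H-H_0$ be $k$-local and let $0\le\eps_1<\eps_2$. With probability $1-\delta$, Algorithm~\ref{alg:local} decides whether $\nF{H-H_0}\le\eps_1$ or $\nF{H-H_0}\ge\eps_2$. Its total evolution time is
\[
O\left(\frac{8^{k/2}}{\gamma}\,\log\frac{2\eps_2}{\gamma}\,\log\frac2\delta\right).
\]
It uses $n+1$ ancilla qubits, and a number of queries polynomial in $2^k$, $\Lambda/\gamma$ and $\log(2/\delta)$.
\end{theorem}
\begin{proof}
\textbf{Correctness analysis.} Call the last step round $0$. We show that, as long as no call has failed, $\nF\Delta\le s_{l+1}$ at the start of round $l$. This holds for $l=L$. It implies $\nop K\le B_l$ by Lemma~\ref{lem:compress}, so Lemma~\ref{lem:test} applies in round $l$.

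For $l\ge1$, the output ``FAR'' implies $\nF\Delta>s_{l-1}\ge\eps_2$, so stopping is correct. The output ``CLOSE'' implies $\nF\Delta<s_l$, which is the claim for the next round. Round $0$ decides the original problem. The failure probabilities add up to at most $\delta$.

\textbf{Complexity analysis.} Round $l\ge1$ costs $O(8^{k/2}(l+\log(2/\delta))/s_l)$, and these costs sum to $O(8^{k/2}\log(2/\delta)/\eps_2)$. Round $0$ costs $O(8^{k/2}\eps_2\log(2/\eta)\log(2/\delta)/g)$, which is the stated bound. The ancillas are the reference system and the control qubit. Each run has $t\le2/\xi_1$ and $1/u\le16Bm$, so the query count follows from the choice of $s$ in Lemma~\ref{lem:experiment}.
\end{proof}

\section{Lower bounds}

In this section $H_0=0$, $N=2^n$, and all Hamiltonians are diagonal. Fix an algorithm with total evolution time at most $T$, and defer its measurements. It then alternates fixed unitaries with controlled queries $\exp(-it_j\ket1\bra1\otimes H)$, where $t_j\ge0$ and $\sum_jt_j\le T$. This form covers adaptively chosen durations: cut $[0,T]$ at every time at which some branch starts or ends a query. The algorithm accepts (says ``CLOSE'') according to a final measurement operator $0\le M\le I$. It can be run on any diagonal $H$, whether or not $H$ satisfies a promise.

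For $H=\diag(\lambda_1,\dots,\lambda_N)$, the final state is a finite sum
\begin{equation}\label{eq:paths}
\psi(\lambda)=\sum_s\psi_s\,e^{-is\cdot\lambda},\qquad s\in[0,\infty)^N,
\end{equation}
with fixed vectors $\psi_s$. Forward-only access enters through the condition $s\ge0$.

The usual hybrid argument gives $\norm{\psi(\lambda)-\psi(\lambda')}\le T\norm{\lambda-\lambda'}_\infty$. Let $q_x(\lambda)=\langle\psi|i\partial_{\lambda_x}\psi\rangle$. By the product rule, $q_x=\sum_jt_jp_{j,x}$, where $p_{j,x}$ is the weight on $\ket1\ket x$ just before query $j$. Hence $q_x\ge0$ and $\sum_xq_x\le T$.

\subsection{Indistinguishability under forward evolution}

A Cauchy variable $c$ of scale $a$ has density $a/(\pi(c^2+a^2))$, and $\E e^{-isc}=e^{-as}$ for $s\ge0$.

\begin{lemma}\label{lem:cauchy}
Let $W_1,\dots,W_N\ge0$ be diagonal with $\sum_yW_y=I$, and let the $c_y$ be independent Cauchy variables of scale $a$. Adding $\sum_yc_yW_y$ to a diagonal Hamiltonian changes the average acceptance probability by at most $\sqrt{2aT}$.
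\end{lemma}
\begin{proof}
Let $\psi=\psi(\lambda)$ and $\psi'$ be the final states without and with the perturbation. Averaging multiplies the term $s$ of \eqref{eq:paths} by $e^{-a\sum_xs_x}$. So $\E\psi'$ is obtained from $\psi$ by multiplying query $j$ by the contraction $\exp(-at_j\ket1\bra1)$. It follows that $\norm{\E\psi'-\psi}\le aT$, and
\[
\E\norm{\psi'-\psi}^2=2\re\langle\psi|\psi-\E\psi'\rangle\le2aT .
\]
The acceptance probabilities of two unit vectors differ by at most their distance.
\end{proof}

The next identity is a version of the classical formula for the local Dirichlet integral of an inner function.

\begin{lemma}\label{lem:dirichlet}
Fix all coordinates but the $x$-th, and regard $\psi$ and $q_x$ as functions of that coordinate. For every real $\alpha$,
\[
\int_{\mathbb R}\frac{\norm{\psi(y)-\psi(\alpha)}^2}{(y-\alpha)^2}\,dy=2\pi q_x(\alpha).
\]
\end{lemma}
\begin{proof}
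By \eqref{eq:paths}, $\langle\psi(\alpha)|\psi(\alpha+y)\rangle=\sum_{s\ge0}b_se^{-isy}$, where $\sum_sb_s=1$ and $\sum_ssb_s=q_x(\alpha)$. So the even part in $y$ of $\norm{\psi(\alpha+y)-\psi(\alpha)}^2$ is $2\sum_s(\re b_s)(1-\cos sy)$. The odd part does not contribute to the integral. Finally, $\int(1-\cos sy)y^{-2}dy=\pi s$ for $s\ge0$.
\end{proof}

The Cauchy transform of a measure $\mu$ is $G(z)=\int d\mu(\alpha)/(z-\alpha)$. Let $\mathrm{acc}(\mu)$ be the acceptance probability when the $\lambda_x$ are drawn independently from $\mu$.

\begin{lemma}\label{lem:key}
Let $\mu_0,\mu_1$ be compactly supported probability measures on $\mathbb R$. Let $G_\theta$ be the Cauchy transform of $\mu_\theta=(1-\theta)\mu_0+\theta\mu_1$, and let $\dot G=G_1-G_0$. For $a>0$, put
\[
\Gamma=\sup_{\theta\in[0,1]}\ \sup_{\im z=a}\ \frac{|\dot G(z)|^2}{|G_\theta(z)|^2\,|\im G_\theta(z)|}.
\]
Then $|\mathrm{acc}(\mu_1)-\mathrm{acc}(\mu_0)|\le2\sqrt{2aT}+\sqrt{2\Gamma T}$.
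\end{lemma}
\begin{proof}
Convolving $\mu_\theta$ with the Cauchy law of scale $a$ gives the positive density $w_\theta(y)=-\im G_\theta(y+ia)/\pi$, whose Cauchy transform on the upper half-plane is $G_\theta(\cdot+ia)$. By Lemma~\ref{lem:cauchy} with $W_x=\ket x\bra x$, this convolution changes the acceptance probability by at most $\sqrt{2aT}$. So it suffices to show that $\left|\frac d{d\theta}\mathrm{acc}(w_\theta)\right|\le\sqrt{2\Gamma T}$.

Fix $\theta$, write $w=w_\theta$, and let $\E$ denote expectation over $\lambda\sim w^{\otimes N}$. Define
\[
h(y)=\frac{\dot G(y+ia)}{G_\theta(y+ia)},\qquad
D_x\psi(\lambda)=\int w(\alpha)\,\frac{\psi(\lambda)-\psi(\lambda^{x\leftarrow\alpha})}{\lambda_x-\alpha}\,d\alpha,
\]
where $\lambda^{x\leftarrow\alpha}$ is $\lambda$ with its $x$-th entry replaced by $\alpha$. The function $G_\theta$ has no zeros in the upper half-plane, and $\mu_1-\mu_0$ has total mass zero. So $h(y)$ and $\dot G(y+ia)$ are holomorphic on $\im y>-a$, and decay like $O(|y|^{-1})$ and $O(|y|^{-2})$, respectively. On the real line, $|h|^2\le\pi\Gamma w$.

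The difference quotient in $D_x\psi$ has norm at most $\min\{T,2/|\lambda_x-\alpha|\}$, which is square-integrable in $\lambda_x$ uniformly in $\alpha$. Since $h\in L^2(\mathbb R)$, this justifies the uses of Fubini's theorem and dominated convergence below.

\textbf{An integral identity.} Let $Y(\lambda_x)$ be a finite combination of the functions $e^{-is\lambda_x}$, $s\ge0$, with vector coefficients. We claim that
\begin{equation}\label{eq:identity}
\int h(\lambda_x)\,\langle Y|D_x\psi\rangle\,d\lambda_x=\int\dot G(\lambda_x+ia)\,\langle Y|\psi\rangle\,d\lambda_x .
\end{equation}
Replace the denominator in $D_x\psi$ by $\lambda_x+i\tau-\alpha$ with $\tau>0$. The bra $\bra Y$ extends to a bounded holomorphic function on the upper half-plane. Hence, for each $\alpha$, the term containing $\psi(\lambda^{x\leftarrow\alpha})$ is holomorphic there and is $O(|\lambda_x|^{-2})$. Its integral over $\lambda_x$ vanishes by Cauchy's theorem. In the other term, integrating over $\alpha$ produces the factor $G_\theta(\lambda_x+ia+i\tau)$. Letting $\tau\to0$ proves \eqref{eq:identity}.

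\textbf{The derivative.} Let $\zeta_x=\frac{h(\lambda_x)}{w(\lambda_x)}D_x\psi$. We have $\partial_\theta w_\theta(y)=-\im\dot G(y+ia)/\pi$. So the product rule and \eqref{eq:identity} with $Y=M\psi$ give
\[
\frac d{d\theta}\mathrm{acc}(w_\theta)=-\frac1\pi\im\,\E\Big\langle M\psi\Big|\sum_x\zeta_x\Big\rangle .
\]
It therefore suffices to prove $\E\norm{\sum_x\zeta_x}^2\le2\pi^2\Gamma T$.

\textbf{Cross terms.} Let $x\ne x'$, and fix the other coordinates. The average of $\langle\zeta_{x'}|\zeta_x\rangle$ over $\lambda_x$ and $\lambda_{x'}$ is
\[
\iint\overline{h(\lambda_{x'})}\,h(\lambda_x)\,\langle D_{x'}\psi|D_x\psi\rangle\,d\lambda_x\,d\lambda_{x'} .
\]
The operator $D_{x'}$ does not affect the dependence on $\lambda_x$, so we may apply \eqref{eq:identity} with $Y=D_{x'}\psi$. Then we apply the complex conjugate of \eqref{eq:identity} in the variable $\lambda_{x'}$, with $Y=\psi$. Since $\langle\psi|\psi\rangle=1$, the result is $|\int\dot G(y+ia)\,dy|^2$. This is zero by Cauchy's theorem.

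\textbf{Diagonal terms.} Fix all coordinates but the $x$-th. By Jensen's inequality and Lemma~\ref{lem:dirichlet},
\[
\int\frac{|h(y)|^2}{w(y)}\norm{D_x\psi(y)}^2dy\le\pi\Gamma\int w(\alpha)\int\frac{\norm{\psi(y)-\psi(\alpha)}^2}{(y-\alpha)^2}\,dy\,d\alpha=2\pi^2\Gamma\int w(\alpha)q_x(\alpha)\,d\alpha .
\]
Thus $\E\norm{\zeta_x}^2\le2\pi^2\Gamma\,\E q_x$. Summing over $x$ and using $\sum_xq_x\le T$ completes the proof.
\end{proof}

\subsection{The logarithm is necessary}

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that the following holds for $0\le\eps_1<\eps_2\le\Lambda/12$ and $n\ge C\log(\Lambda/\gamma)$. Every certification algorithm for $H_0=0$ that succeeds with probability $2/3$ has total evolution time
\[
\Omega\left(\frac{\Lambda}{\eps_2\gamma}\,\log\frac{2\eps_2}{\gamma}\right).
\]
The same bound holds for $k$-locality testing when $n$ is large enough in terms of $k$ and $\Lambda/\gamma$.
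\end{theorem}
\begin{proof}
Rescale so that $\Lambda=4$. Then $\eps_2^2\le1/9$.

Let $\chi(z)=z-\sqrt{z^2-1}$, using the branch on $\mathbb C\setminus[-1,1]$ with $\chi(z)=1/(2z)+O(z^{-3})$. It satisfies $|\chi|<1$ and $2z\chi=1+\chi^2$, so $|z\chi|\le1$. Its boundary value from above at $\cos\varphi$, $0<\varphi<\pi$, is $e^{-i\varphi}$. Hence $\chi^j$ is the Cauchy transform of the signed density $\sin(j\arccos y)/\pi$ on $[-1,1]$.

Let $\rho$ be the semicircle law, with density $\sqrt{4-y^2}/(2\pi)$ on $[-2,2]$. Its transform is $G_\rho(z)=\chi(z/2)$, and $|G_\rho|\le\min\{1,2/|z|\}$. The measure $\rho_p=(1-p)\delta_0+p\rho$ has mean $0$, variance $p$, and Cauchy transform $(1+pG_\rho^2)/z$.

We construct centered measures $\mu_0,\mu_1$ on $[-2,2]$ in two regimes, separated by a small absolute constant $\eta_0$. In both regimes, every $\mu_\theta$ will have an atom of mass at least $1/2$ at $0$, and will satisfy $|zG_\theta(z)|\ge1/2$. Thus, for $\im z=a$,
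\begin{equation}\label{eq:denominator}
|G_\theta(z)|^2\,|\im G_\theta(z)|\ge\frac1{4|z|^2}\cdot\frac a{2|z|^2}=\frac a{8|z|^4}.
\end{equation}

\textbf{Large gap, $\eta\ge\eta_0$.} Let $\mu_0=\delta_0$, $\mu_1=\rho_{2\eps_2^2}$ and $a=\eps_2^2$, and set $m=1$. Each $\mu_\theta$ is some $\rho_p$ with $p\le2/9$, so \eqref{eq:denominator} holds. Moreover $|\dot G|=2\eps_2^2|G_\rho|^2/|z|\le4\eps_2^2/|z|^2$. Hence $\Gamma\le128\eps_2^2$, and both $a$ and $\Gamma$ are $O(g/m)$.

\textbf{Small gap, $\eta<\eta_0$.} Let $m=\lfloor\frac14\ln(1/\eta)\rfloor\ge1$ and $a=g/m$, and define
\[
F(z)=\frac8m\,\chi(z)^2\sin(m\chi(z)).
\]
This is a power series in $\chi$ with real coefficients whose absolute values sum to at most $4e^m$. So $F$ is the Cauchy transform of a signed density $\nu$ on $[-1,1]$ with $|\nu|\le2e^m$, and $|zF(z)|\le4e^m$. Since $F(z)=z^{-3}+O(z^{-5})$, the density $\nu$ has mass $0$, mean $0$ and second moment $1$. Set
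\[
\mu_0=\rho_{\eps_1^2-g},\qquad\mu_1=\mu_0+3g\nu,\qquad\text{so that}\qquad\dot G=3gF .
\]
The variances are $\eps_1^2-g$ and $\eps_2^2+g$. We have $\eps_1^2-g=(1-2\eta)\eps_2^2\ge\eps_2^2/2$ and $ge^m\le\eta^{3/4}\eps_2^2$. So for small enough $\eta_0$, the continuous part of each $\mu_\theta$ has density at least $\eps_2^2/20$ on $[-3/2,3/2]$. In particular, $\mu_1$ is a probability measure. Also $|zG_\theta|\ge1-1/9-12ge^m\ge1/2$, so \eqref{eq:denominator} holds.

We now bound the ratio defining $\Gamma$. First let $|\re z|\ge3/2$. In this region $|\chi'|=|\chi|/|z^2-1|^{1/2}\le1$, and $\chi$ is real on the real axis. So $|\im\chi(z)|\le a$ and $|\sin(m\chi)|\le\cosh(ma)\le2$. Therefore $|\dot G|\le48g/(m|z|^2)$. By \eqref{eq:denominator}, the ratio is $O(g^2/(m^2a))=O(g/m)$.

Next let $|\re z|\le3/2$. The lower bound on the density, together with $a\le1$, gives $|\im G_\theta|=\Omega(\eps_2^2)$. Moreover $|\dot G/G_\theta|\le2|z\dot G|\le24ge^m$. So the ratio is
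\[
O(g^2e^{2m}/\eps_2^2)=O(g\eta e^{2m})=O(g\sqrt\eta)=O(g/m).
\]

\textbf{Reduction.} In both regimes $m=\Theta(\log(2/\eta))$, and Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:advantage}
|\mathrm{acc}(\mu_1)-\mathrm{acc}(\mu_0)|=O\big(\sqrt{Tg/m}\big).
\end{equation}
We may assume $T\le m/g$, and thus $T\le g^{-2}$. Let $\bar\lambda$ be the average of the $\lambda_x$ and $H=\diag(\lambda)-\bar\lambda I$. This Hamiltonian is traceless, with $\nop H\le4$ and $\nF H^2=N^{-1}\sum_x\lambda_x^2-\bar\lambda^2$.

We have $\E\bar\lambda^2\le1/N$, and the variance of $N^{-1}\sum_x\lambda_x^2$ is at most $4/N$. Since $g\ge\gamma^2$, the assumption on $n$ makes $Ng^4$ larger than any chosen constant. By Chebyshev's inequality, with probability at least $0.99$ we have $T|\bar\lambda|\le0.01$, and $\nF H^2$ is within $g/2$ of the variance of the underlying measure.

On this event, $\nF H\le\eps_1$ under $\mu_0$ (in the first regime $H=0$), while $\nF H^2\ge\eps_2^2+g/2$ under $\mu_1$. Furthermore, the acceptance probabilities on $H$ and on $\diag(\lambda)$ differ by at most $0.01$. So a correct algorithm has $\mathrm{acc}(\mu_0)-\mathrm{acc}(\mu_1)\ge1/4$, and \eqref{eq:advantage} gives $T=\Omega(m/g)$.

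For locality testing, note that each Pauli coefficient of $H$ has expected square at most $1/N$, and that only $Z$-type strings occur. So the $k$-local part of $H$ has expected squared norm at most $(n+1)^k/N$. For large $n$, we may add to the above event that this squared norm is at most $g/2$. The same instances are then $\eps_1$-close to, and $\eps_2$-far from, being $k$-local.
\end{proof}

\subsection{Dependence on the locality}

\begin{theorem}\label{thm:klower}
For every $k\ge2$ and $\eps>0$ there are $n$ and $\Lambda$ with the following property. Distinguishing $H=0$ from $\nF H\ge\eps$ with probability $2/3$, for traceless $k$-local $H$ with $\nop H\le\Lambda$, requires total evolution time $\Omega(3^{k/2}/(k\eps))$.
\end{theorem}
\begin{proof}
Let $d=\lfloor k/2\rfloor$ and
\[
W=\binom nd^{-1}\Big(\sum_{|U|=d}\prod_{i\in U}Z_i\Big)^2 .
\]
This matrix is diagonal, positive semidefinite and $k$-local, with $\Tr[W]=N$. A set of size $2j$ is the symmetric difference of exactly $\binom{2j}j\binom{n-2j}{d-j}$ ordered pairs of $d$-sets. So, as $n\to\infty$,
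\[
\nF{W-I}^2=\binom nd^{-2}\sum_{j=1}^d\binom n{2j}\binom{2j}j^2\binom{n-2j}{d-j}^2\longrightarrow\sum_{j=1}^d\binom{2j}j\binom dj^2\ge\frac{(3^d-1)^2}{d(2d+1)} .
\]
The last step uses $\binom{2j}j\ge4^j/(2d+1)$ and the Cauchy--Schwarz inequality. Fix $n\ge4$ large enough that $\nF{W-I}=\Omega(3^{k/2}/k)$.

For $y\in\{0,1\}^n$, let $W_y=X^yWX^y/N$, where $X^y=\bigotimes_iX^{y_i}$. Then $\sum_yW_y=I$. Let the $c_y$ be independent Cauchy variables of scale $a=10\eps/\nF{W-I}$, with average $\bar c$. Consider the traceless $k$-local Hamiltonian
\[
H=\sum_yc_y(W_y-I/N)=\sum_yc_yW_y-\bar cI .
\]
The average $\bar c$ is again Cauchy of scale $a$, so $\E\min\{1,T^2\bar c^2\}\le4aT/\pi$. By Lemma~\ref{lem:cauchy} and the hybrid bound, the average acceptance probability on $H$ is within $4\sqrt{aT}$ of that on $0$.

Each $|c_y|$ exceeds $aN/10$ with probability $\frac2\pi\arctan(10/N)\ge5/N$. So, with probability at least $1-e^{-5}$, some summand $c_y(W_y-I/N)$ has norm greater than $\eps$. L\'evy's inequality \cite[Proposition~2.3]{LT} states that $\Pr[\max_y\norm{V_y}>\eps]\le2\Pr[\|\sum_yV_y\|>\eps]$ for independent symmetric random vectors $V_y$. Hence $\nF H>\eps$ with probability at least $0.49$. Choose $\Lambda$ such that $\nop H\le\Lambda$ with probability at least $0.99$.

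By repetition, we may assume that the algorithm errs with probability at most $0.1$. It then accepts $0$ with probability at least $0.9$, and accepts $H$ with average probability at most $1-0.48\cdot0.9<0.6$. Therefore $4\sqrt{aT}\ge0.3$, which gives $T=\Omega(1/a)=\Omega(3^{k/2}/(k\eps))$.
\end{proof}

\end{document}
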